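\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,latexsym,theorem}

\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\hspace{\stretch{1}}$\Box$\par\medskip}
\newcommand{\noproof}{\hspace{\stretch{1}}$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\QZ}{{\mathbb Q}/{\mathbb Z}}
\newcommand{\Hab}{{\cal H}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Natural transformations and the analytic assembly map}
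\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We find all natural homomorphisms from the equivariant $K$-homology of $\uE G$ to the $K$-theory of the reduced or maximal $C^\ast$-algebra of a discrete group $G$. In degree zero they form a copy of the Habiro ring, and the Baum--Connes assembly map is singled out by its values on groups of prime order. We also show that a natural map out of any equivariant homology theory factors uniquely through assembly. No lift to spectra is assumed.

Keywords: Assembly map, $K$-homology, Kan--Thurston theorem, Habiro ring

AMS 2020 Mathematics Subject Classification: 19K35, 19L47, 55S25

\tableofcontents

\section{Introduction}

The standard way to recognise an assembly map is to lift it to a map of spectra and apply the uniqueness theorem of Weiss and Williams \cite{WW}. Mitchener \cite{Mit} carried this out for the analytic assembly map, with the following result. Here $\pi(X)$ is the fundamental groupoid of a space $X$.

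\begin{theorem}[Mitchener] \label{old}
Suppose that $\mathbf E$ is a spectrum-valued homotopy functor whose homotopy groups are a homology theory. Any natural map of spectra $\mathbf E(X)\to{\mathbb K}C^\ast_{\max}\pi(X)$ that is an equivalence at the one-point space is equivalent to the analytic assembly map.
\end{theorem}

Davis and L\"uck \cite{DL} gave an equivariant version of the Weiss--Williams theorem. The identification of their map with the Baum--Connes map was stated by Hambleton and Pedersen \cite{HP}, and was proved in full, with coefficients, by Kranz \cite{Kr} and by Bunke, Engel and Land \cite{BEL}. Meyer and Nest \cite{MN} describe assembly as a localisation of triangulated categories. To apply any of these characterisations to a map, one needs more than the homomorphisms it induces: the map must be realised on spectra, or on exact functors.

The purpose of this article is to remove that requirement. All groups are countable and discrete. We write $C^\ast G$ for either the reduced or the maximal complex group $C^\ast$-algebra, the choice being fixed throughout. For an equivariant homology theory $h$ we put $h_n[G]=h_n^G(\uE G)$, so that the Baum--Connes map is
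$$\mu_G\colon K_m[G]\to K_m(C^\ast G).$$
We call a family of homomorphisms $\alpha_G\colon h_n[G]\to K_m(C^\ast G)$ a {\em natural map} if it commutes with group homomorphisms that have finite kernel. Only one degree is involved, and no compatibility with suspensions or products is asked for. An {\em operation} $\theta\colon h_n\to K_m$ is a family of homomorphisms $h_n^G(X)\to K_m^G(X)$, natural in both the group $G$ and the proper $G$-complex $X$.

\begin{theorem} \label{A}
For every natural map $\alpha\colon h_n[G]\to K_m(C^\ast G)$ there is a unique operation $\theta$ such that $\alpha=\mu\theta$. The operation $\theta$ is an isomorphism if and only if $\alpha_G$ is bijective for all groups $G=H\times\Z^k$ with $H$ finite.
\end{theorem}

In the setting of theorem \ref{old}, this says that a natural homomorphism from a homology group of $X$ to $K_m(C^\ast_{\max}\pi(X))$ is the analytic assembly map, up to an isomorphism of its source, precisely when it is bijective for tori. See corollary \ref{spaces}.

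When the source is $K$-homology itself we can list every natural map. The answer involves the {\em Habiro ring}
$$\Hab=\varprojlim_{N,r}\ \Z[q]/(q^N-1)^r .$$
Let $D=q\,\frac{d}{dq}$, and let $\Hab'$ be the closure of the subgroup $D\Z[q]$ in $\Hab$.

\begin{theorem} \label{B}
Let $n,m\in\{0,1\}$. The group of natural maps $K_n[G]\to K_m(C^\ast G)$ is isomorphic to $\Hab$ if $n=m=0$, is isomorphic to $\Hab'$ if $n=m=1$, and is zero if $n\neq m$. In the first two cases $\mu$ corresponds to $q$.
\end{theorem}

There are thus uncountably many natural maps, but very little is needed to tell them apart. Let $C_N$ be the cyclic group of order $N$.

\begin{corollary} \label{C}
Let $n\in\{0,1\}$, and let $\alpha\colon K_n[G]\to K_n(C^\ast G)$ be a natural map.
\begin{enumerate}
\item If $\alpha=\mu$ for infinitely many of the groups $C_N\times\Z^n$, or for all of the groups $\Z^k$, then $\alpha=\mu$ for every group.
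\item If $\alpha$ is surjective for the groups $C_p\times\Z^n$, where $p$ runs over the primes, then $\alpha=\mu\theta$ with $\theta^2=1$. There are exactly eight such maps when $n=0$, and four when $n=1$.
\end{enumerate}
\end{corollary}

If we also ask for naturality in a coefficient algebra, only the integer multiples of $\mu$ remain (theorem \ref{coeff}). Theorem \ref{A} shows, too, that the image of any natural map lies in the image of $\mu$. A failure of surjectivity in the Baum--Connes conjecture, such as the one announced in \cite{OAI}, therefore cannot be repaired by changing the map or the homology theory. Our conclusions concern homotopy groups rather than spectra, and we do not treat real $C^\ast$-algebras or non-discrete groups.

The proof of theorem \ref{A} rests on Leary's metric Kan--Thurston theorem \cite{Le} and the Higson--Kasparov theorem \cite{HK}. The idea of applying Kan--Thurston constructions to assembly maps is due to Block \cite{Blo}, and was extended to groups with torsion in \cite[Theorem 10.1]{Le}; there it is used to reduce isomorphism conjectures to special groups. Theorem \ref{B} is an equivariant and homological relative of the classical description of additive operations in $K$-theory as infinite sums of Adams operations, for which see \cite{SW}. The Habiro ring also arises from circle-equivariant $K$-theory in work of Wagner \cite{Wa}.

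After some preliminaries, section \ref{sres} resolves proper actions by groups for which $\mu$ is invertible, and section \ref{sops} classifies the operations in equivariant $K$-homology. The final section applies these results to assembly.

\section{Preliminaries}

This section fixes our conventions on homology theories and records the facts we need about $K$-homology and the Habiro ring.

\subsection{Equivariant Homology Theories}

All $CW$-complexes are countable. A {\em proper action} $(G,X)$ is a group $G$ with a $G$-$CW$-complex $X$ whose stabilisers are finite. A morphism $(\phi,f)\colon(G,X)\to(G',X')$ is an arbitrary homomorphism $\phi$ with a $\phi$-equivariant map $f$. From now on we write $h_n(G,X)$ for $h_n^G(X)$.

Following \cite{Lu}, an {\em equivariant homology theory} consists of functors $h_n$ on proper actions, and on pairs, with natural boundary maps, such that

\begin{itemize}
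\item For each $G$ we have an additive $G$-homology theory.
\item The morphism $(G,X)\to(G',G'\times_\phi X)$ induces an isomorphism if $\ker\phi$ acts freely.
\item Conjugation by $g\in G$, together with translation by $g$, induces the identity.
\end{itemize}

For fixed $(G',X')$, the groups $h_\ast(G\times G',X\times X')$ form another such theory. Each theory is the direct limit of its values on cocompact subcomplexes.

We call a $G$-map a {\em homology equivalence} if it induces an isomorphism in every $G$-homology theory. By the equivariant Atiyah--Hirzebruch spectral sequence, a map that induces integral homology isomorphisms on the fixed sets of all finite subgroups is a homology equivalence. Spheres, tori ${\mathbb T}^k$ and the spaces $\C P^r$ carry the trivial action.

An operation $\theta\colon h_n\to K_m$ extends to pairs, since $h_n(G,X,X_0)$ is the kernel of the folding map $h_n(G,X\cup_{X_0}X)\to h_n(G,X)$. Taking products with $(D^j,S^{j-1})$ gives operations $\sigma^j\theta\colon h_{n-j}\to K_{m-j}$ for $j\geq0$. They commute with boundary maps, because these are induced by maps of pairs and suspension.

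\begin{lemma} \label{cells}
If $\theta$ is zero, or bijective, on $(H,{\mathbb T}^k)$ for all $k\geq0$, then the same is true on $(H,S^k)$. If $\theta$ is bijective on $(H,{\mathbb T}^k)$ for all $k$ and all stabilisers $H$ of $(G,X)$, then it is bijective on $(G,X)$.
\end{lemma}

\begin{proof}
Let $e_i$ be the self-map of ${\mathbb T}^k$ that collapses the $i$th factor. The collapse ${\mathbb T}^k\to S^k$ identifies the image of the idempotent $\prod_i(1-e_{i\ast})$ with the reduced homology of $S^k$. This proves the first claim. Under the second hypothesis, every $\sigma^j\theta$ is therefore bijective on $G/H\times S^k$ and on $G/H\times D^k$. Attach cells one at a time and apply the five lemma to the Mayer--Vietoris sequence, which needs only degrees at most $n$. Then pass to the direct limit.
\end{proof}

\subsection{$K$-homology} \label{sK}

Let $K_n(G,X)$ be the direct limit of the groups $KK_n^G(C_0(Z),\C)$ over cocompact subcomplexes $Z\subseteq X$. This is a $2$-periodic equivariant homology theory. The maximal assembly map is natural for all group homomorphisms, and the reduced one is obtained from it by the quotient map \cite{BCH,Va}.

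For cocompact $X$ the groups $K_n(G,X)$ are finitely generated, and $K^0_G(X)$ is the Grothendieck group of $G$-vector bundles \cite{LO}. The index pairing is natural in $(G,X)$, and gives isomorphisms
\begin{equation} \label{uct}
\begin{array}{rcl}
K^n_G(X;\QZ)&\cong&\Hom(K_n(G,X),\QZ),\\
K^n_G(X)/\mathrm{torsion}&\cong&\Hom(K_n(G,X),\Z);
\end{array}
\end{equation}
see \cite{JL}. For a finite group $H$ we have $K_1(H,\pt)=0$, and $K_0(H,\pt)$ is the dual $R(H)^\vee=\Hom(R(H),\Z)$ of the representation ring. If $H$ acts trivially on $X$ then
$$K_n(H\times G,X)=R(H)^\vee\otimes K_n(G,X).$$

\begin{theorem}[Higson--Kasparov \cite{HK}] \label{HK}
Let $\Gamma$ have the Haagerup property, and let $B$ be a separable $\Gamma$-$C^\ast$-algebra. The maximal and reduced assembly maps with coefficients in $B$ are bijective. Hence $B\rtimes_{\max}\Gamma\to B\rtimes_r\Gamma$ induces an isomorphism on $K$-theory.
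\noproof
\end{theorem}

The Haagerup property passes to subgroups, finite products and countable increasing unions \cite{CC}. It holds for groups acting properly and cocompactly on CAT(0) cubical complexes \cite{NR}.

\subsection{The Habiro Ring}

The derivation $D$ extends continuously to $\Hab$. The element $q$ is a unit, so $q\Z[q]$ is dense. For each root of unity $\zeta$, an element $f\in\Hab$ has a Taylor expansion $f(\zeta x)\in\Z[\zeta][[x-1]]$, and
$$f(\zeta e^y)=\sum_{j\geq0}(D^jf)(\zeta)\,y^j/j!\ .$$

\begin{theorem}[Habiro \cite{Ha}] \label{habiro}
The Taylor expansion $\Hab\to\Z[[q-1]]$ is injective. Equivalently, the integers $(D^jf)(1)$, $j\geq 0$, determine $f$.
\noproof
\end{theorem}

\begin{lemma} \label{primitive}
Let $g\in\Hab$. Suppose that for each root of unity $\zeta$ there is a series $P_\zeta\in\Z[\zeta][[x-1]]$ with $xP_\zeta'(x)=g(\zeta x)$. Then $g\in\Hab'$.
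\end{lemma}

\begin{proof}
Fix $e=(q^N-1)^r$. We must show that $g$ is zero in the finitely generated abelian group $Q=\Z[q]/(D\Z[q]+e\Z[q])$. Let $p$ be a prime, let $N'$ be the part of $N$ prime to $p$, and let $W$ be obtained from $\Z_p$ by adjoining the $N'$th roots of unity. Then
$$W[q]/(e^2)\cong\prod_{\zeta^{N'}=1}W[[q-\zeta]]/(e^2).$$
Choose $P\in W[q]$ that maps to $P_\zeta(q/\zeta)$ in each factor. We have $DP\equiv g$ modulo $e$, so $g$ is zero in $Q\otimes W$. As this holds for every $p$, it is zero in $Q$.
\end{proof}

\section{Resolutions} \label{sres}

In this section we replace a proper action by one built from groups with the Haagerup property. Since reduced $C^\ast$-algebras are not functorial for all homomorphisms, we also need these groups to embed in groups whose homology comes from finite subgroups.

\subsection{A Locally Finite Group}

Let $U$ be the union of the symmetric groups $\Sigma_{k!}$, where $\Sigma_{k!}$ acts diagonally on $k+1$ copies of its letters. Call a homomorphism $\nu\colon H\to U$ from a finite group {\em regular} if it is given by a free action on $k!$ letters for some $k$. Every finite group has a regular homomorphism, unique up to conjugacy, and restrictions of regular homomorphisms are regular. The next lemma is in the spirit of the acyclicity results of \cite{Ber}.

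\begin{lemma} \label{acyclic}
The centraliser of a regular homomorphism is acyclic.
\end{lemma}

\begin{proof}
The centraliser is a direct limit of diagonal maps $\Aut(S)\to\Aut(rS)$, where $S$ is a finite free $H$-set and $r$ becomes arbitrarily divisible. It is locally finite, so rationally acyclic.

Fix a prime $p$, and use cohomology with coefficients $\Z/p$. The map $\Aut(S)\to\Aut(pS)$ factors through $\Aut(S)^p$, whose cyclic permutation is a conjugation in $\Aut(pS)$. Any class on $\Aut(pS)$ thus restricts to an invariant element of $H^\ast(\Aut(S))^{\otimes p}$. Such an element is a combination of norms and of tensors $y^{\otimes p}$ with $y$ homogeneous. Norms vanish on the diagonal, so the image in $H^\ast(\Aut(S))$ is spanned by $p$th powers. By iteration, if $p^a$ divides $r$ then $\Aut(S)\to\Aut(rS)$ induces zero in degrees $0<i<p^a$. The limit is therefore acyclic modulo every prime.
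\end{proof}

\subsection{Good Actions}

\begin{definition}
A group $A$ is a {\em cone} if it has the Haagerup property and, for every equivariant homology theory $h$, the group $h_\ast[A]$ is generated by the images of $h_\ast[L]$ for finite subgroups $L\leq A$. We write $\cal C$ for the class of subgroups of cones.
\end{definition}

A product of two cones is a cone, as we see by treating one factor at a time. So $\cal C$ is closed under products.

Let $(G,T)$ be a proper action, and choose one component $T_i$ from each orbit of components. The {\em group of $T_i$} is the group $\Gamma_i$ of pairs $(g,\tilde g)$, where $g\in G$ preserves $T_i$ and $\tilde g$ lifts $g$ to the universal cover $\tilde T_i$.

\begin{definition}
The action $(G,T)$ is {\em good} if each $\Gamma_i$ belongs to $\cal C$ and each $\tilde T_i$ is a model for $\uE\Gamma_i$. A {\em resolution} of $(G,X)$ is a homology equivalence $T\to X$ with $(G,T)$ good.
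\end{definition}

For a good action the induction axiom gives
\begin{equation} \label{sum}
h_\ast(G,T)=\bigoplus_i h_\ast[\Gamma_i].
\end{equation}
Products of good actions are good. Induction along a homomorphism whose kernel acts freely does not change the actions $(\Gamma_i,\tilde T_i)$.

We take the following from \cite{Le}: see Theorem A, its proof, and section 8.

\begin{theorem}[Leary] \label{leary}
There is a functor $Y\mapsto T_Y$, from simplicial complexes and injective simplicial maps to locally CAT(0) cubical complexes and totally geodesic embeddings, with a natural map $T_Y\to Y$ that is an isomorphism on homology. The complex $T_Y$ is assembled from finite complexes $T_\tau$, one for each simplex $\tau$, with $T_\tau$ attached along $T_{\partial\tau}$.

A CAT(0) cubical complex on which a group $\Gamma$ acts with finite stabilisers is a model for $\uE\Gamma$.
\noproof
\end{theorem}

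\begin{proposition} \label{resolve}
Let $(G,X)$ be a proper action and let $X_0$ be a $G$-subcomplex. There is a map of $G$-$CW$-pairs $(T,T_0)\to(X,X_0)$ such that $T\to X$ and $T_0\to X_0$ are resolutions.
\end{proposition}

\begin{proof}
Let $E$ be the classifying $(G\times U)$-complex for the family of graphs of regular homomorphisms defined on finite subgroups of $G$. Both $G$ and $U$ act freely on $E$. For finite $H\leq G$, the space $(E/U)^H$ is the classifying space of the centraliser of a regular homomorphism $H\to U$; compare \cite[Lemma 2.4]{LO}. Put $W=X\times E$. By lemma \ref{acyclic} the projection $W/U\to X$ is a homology equivalence.

The space $Y=W/G$ is a proper $U$-complex, with a subcomplex $Y_0$ coming from $X_0$. Use a mapping cylinder to embed $Y$ in a model $M$ for $\uE U$. Replace $(M,Y,Y_0)$ by a $U$-homotopy equivalent simplicial triple in which stabilisers fix their simplices pointwise, and pull back the covering $W\to Y$. Define
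$$T=(T_Y\times_YW)/U,$$
and define $T_0$ in the same way from $Y_0$.

The $G$-space $W/U$ is assembled from pieces $G/H\times\tau$, and $T$ is assembled from the corresponding pieces $G/H\times T_\tau$. Each map $(T_\tau,T_{\partial\tau})\to(\tau,\partial\tau)$ is an isomorphism on ordinary homology, and so in every generalised homology theory. By induction over skeleta, $T\to W/U$ is a homology equivalence. The same argument applies to $T_0$, and to the $U$-map $T_M\to M$.

Let $A$ be the group of the connected $U$-space $T_M$. Write $U$ as an increasing union of finite groups $L_i$, and $M$ as an increasing union of finite connected $L_i$-invariant subcomplexes $M_i$. Totally geodesic embeddings are injective on fundamental groups, so $A$ is the union of the groups of the actions $(L_i,T_{M_i})$. Thus $A$ has the Haagerup property. For any theory $h$,
$$h_\ast[A]\cong h_\ast(U,T_M)\cong h_\ast[U]=\varinjlim h_\ast[L_i].$$
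Each $L_i$ fixes a vertex of $M$, hence a point of $T_M$, and so lifts to $A$. Therefore $A$ is a cone.

The groups of the components of $T_Y$ and $T_{Y_0}$ embed in $A$, so these $U$-spaces are good. Finally, $(G,T)$ and $(U,T_Y)$ are both quotients of $(G\times U,T_Y\times_YW)$ by free actions. Hence $T$ is good, and so is $T_0$.
\end{proof}

\section{Operations in $K$-homology} \label{sops}

We now determine the operations $K_n\to K_m$, where $n,m\in\{0,1\}$. The main step is to show that they are detected by cyclic groups acting trivially on spheres.

\subsection{Trivial Actions}

\begin{lemma} \label{trivial}
Let $\theta\colon K_n(Y)\to K_m(Y)$ be a homomorphism natural in the $CW$-complex $Y$.
\begin{enumerate}
\item If $\theta$ vanishes on all spheres then $\theta=0$.
\item If $n=m=1$ and $\theta$ acts on $\tilde K_1(S^{2j-1})$ by the integer $\lambda_j$, then the series $\sum_{j\geq1}\lambda_j(\log x)^j/j!$ lies in $\Z[[x-1]]$.
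\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider reduced groups of connected complexes. Let $B=BU$ if $m=1$, and $B=SU$ if $m=0$. Let $F$ be the homotopy fibre of the rationalisation $B\to B_\Q$. On connected complexes the $H$-space $F$ represents
$$\tilde K^m(-;\QZ)=\Hom(\tilde K_m(-),\QZ).$$
Let $\iota\colon\tilde K_m(F)\to\QZ$ be the universal class. It is primitive: if $a,p_1,p_2\colon F\times F\to F$ are the sum and the projections, then $\iota a_\ast=\iota p_{1\ast}+\iota p_{2\ast}$. By naturality $\iota\theta$ is primitive too.

The space $F$ is rationally acyclic, the map $F\to B$ is a homology isomorphism modulo every prime, and $K_\ast(B)$ is torsion-free. The Bockstein map therefore gives a surjection
$$\delta\colon\tilde K_{n+1}(B)\otimes\Q\to\tilde K_{n+1}(B)\otimes\QZ\cong\tilde K_n(F).$$
There is a compatible map for $B\times B$ and $F\times F$. It follows that $\iota\theta\delta$ vanishes on decomposable elements of the Pontryagin ring.

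The source of $\delta$ is spanned by decomposables and rational multiples of spherical classes. Given $y\colon S^{k+1}\to B$, the composite $S^k\cup_Ne^{k+1}\to S^{k+1}\to B$ lifts to $F$, and $\delta([y]/N)$ is, up to sign, the class of the resulting map $S^k\to F$. If $\theta$ vanishes on spheres we conclude that $\iota\theta=0$. Since $\iota$ is universal, $\theta=0$.

For the second claim, $\iota\delta$ is, up to sign, the pairing modulo $\Z$ with the Chern character $\sum_{j\geq 1}ch_j$ of the universal class on $BU$. Each $ch_j$ is primitive. Comparing values on decomposables and spherical classes, we see that $\iota\theta\delta$ is, up to the same sign, the pairing with $\sum\lambda_jch_j$ modulo $\Z$. But $\delta$ kills $\tilde K_0(BU)$, so this pairing is integral on $\tilde K_0(BU)$. Now restrict to $\C P^\infty$, where $ch_j$ becomes $(\log x)^j/j!$ and $x$ is the Hopf bundle.
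\end{proof}

\subsection{Characters}

Let $(G,X)$ be a proper action, and let $g\in G$ have finite order and centraliser $Z(g)$. Put $X_g=X^g\times_{Z(g)}EZ(g)$. Multiplication and projection define a morphism
$$m_g\colon(\langle g\rangle\times Z(g),\ X^g\times EZ(g))\to(G,X),$$
where the factor $\langle g\rangle$ acts trivially. The $K$-homology of the source is $R(\langle g\rangle)^\vee\otimes K_\ast(X_g)$. Let $\ev_g$ denote evaluation of characters at $g$, and put
$$\Phi_g(y)=m_{g\ast}(\ev_g\otimes y).$$
For a prime $p$, let $\cal O$ be obtained from $\Z_{(p)}$ by adjoining all roots of unity of order prime to $p$. It is faithfully flat over $\Z_{(p)}$. An element is {\em $p$-regular} if its order is finite and prime to $p$.

The first part of the next lemma is the Chern character of \cite{BC,Lu}. The second is a version of a computation of Kuhn \cite{Ku}.

\begin{lemma} \label{characters}
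The maps $\Phi_g$ give isomorphisms
$$\bigoplus_{(g)}K_n(X_g)\otimes\C\cong K_n(G,X)\otimes\C,$$
$$\bigoplus_{(g)\ p\textrm{\rm -regular}}K_n(X_g;\Z/p^\infty)\otimes{\cal O}\cong K_n(G,X;\Z/p^\infty)\otimes{\cal O},$$
where the sums are over conjugacy classes.
\end{lemma}

\begin{proof}
We are comparing $G$-homology theories, so it suffices to treat orbits. By the induction axiom we may assume that $G$ is finite and $X$ is a point, so that $X_g=BZ(g)$. The first claim then says that the functionals $\ev_g$ are a basis of $R(G)^\vee\otimes\C$.

For the second claim we may use coefficients $\Z/p$. By Atiyah's completion theorem \cite{At}, for a finite group $Z$ we have $K_1(BZ;\Z/p)=0$, and the dimension of $K_0(BZ;\Z/p)$ is the number of conjugacy classes of elements of $p$-power order. For a $p$-group $P$, the same theorem shows that $K_0(BP;\Z/p)\to R(P)^\vee/p$ is bijective. Decomposing elements into their $p$-regular parts and $p$-parts, we see that both sides are free ${\cal O}/p$-modules of the same finite rank. It remains to prove surjectivity.

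By Brauer's induction theorem, $R(G)^\vee/p$ is generated by the images of $R(C\times P)^\vee$, for subgroups $C\times P$ with $C$ cyclic of order prime to $p$ and $P$ a $p$-group. The functionals $\ev_g$ with $g\in C$ span $R(C)^\vee\otimes{\cal O}$. Since $P\leq Z(g)$, the image of $\ev_g\otimes R(P)^\vee$ lies in that of $\Phi_g$.
\end{proof}

Let $O_n(G,X)\subseteq K_n(G,X)$ be the subgroup generated by the images of all $G$-maps $G/H\to X$. Note that $O_1=0$. The group $O_0$ can have torsion, and we need a way around this.

\begin{lemma} \label{tame}
Let $p$ be a prime. The module $K_0(G,X)\otimes\Z_{(p)}$ is generated by the images of morphisms $(G',X')\to(G,X)$ such that $O_0(G',X')$ is torsion-free.
\end{lemma}

\begin{proof}
Given a proper action $(\Gamma,Y)$, put
$$V=\coprod_{(u)}\Gamma\times_{Z(u)}\big(Y^u\times(EZ(u)/\langle u\rangle)\big),$$
where $u$ runs over the conjugacy classes of non-trivial elements of $p$-power order. There is an evident map $V\to Y$. Let $\hat Y$ be the double mapping cylinder of
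$$Y\times E\Gamma\leftarrow V\times E\Gamma\rightarrow V.$$
It maps to $Y$. The action is free away from $V$, and the points of $Y^u\times(EZ(u)/\langle u\rangle)$ have stabiliser $\langle u\rangle$.

We claim that $O_0(\Gamma,\hat Y)$ is torsion-free. For each component $c$ of $V/\Gamma$ choose a point $y_c$ over it, with stabiliser $\langle u_c\rangle$. An element $w\in O_0(\Gamma,\hat Y)$ is a sum of classes of free orbits and of elements
$$w_c=\sum_{v\in\langle u_c\rangle}a_{c,v}\,\ev_v\in R(\langle u_c\rangle)^\vee$$
placed at the points $y_c$. Under the first isomorphism of lemma \ref{characters}, the functional $\ev_v$ at $y_c$ is the class of a component of $\coprod_{(v)}\hat Y_v$. For $v\neq1$ these components are distinct for distinct pairs $(c,v)$. Indeed $\hat Y^v$ is a union of components of $V$, and the stabiliser of the component containing $y_c$ centralises $u_c$. So if $w$ is torsion then $a_{c,v}=0$ for $v\neq1$. Each $w_c$ is then an integer multiple of $\ev_1$, the class of a free orbit. The classes of free orbits generate a subgroup that maps isomorphically onto $H_0(\hat Y/\Gamma)\subseteq K_0(\hat Y/\Gamma)$, so $w=0$.

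For each $p$-regular $g\in G$, apply this construction to $(\Gamma,Y)=(Z(g),X^g)$, and call the result $\hat Y(g)$. We obtain morphisms
$$(\langle g\rangle\times Z(g),\hat Y(g))\to(G,X),$$
whose sources have torsion-free $O_0$. Inserting $\ev_g$ as before gives a map
$$\hat\Phi\colon\bigoplus_{(g)\ p\textrm{-regular}}K_\ast(Z(g),\hat Y(g))\otimes{\cal O}\to K_\ast(G,X)\otimes{\cal O}.$$

The inclusion $Y\times E\Gamma\to\hat Y$ is a non-equivariant homotopy equivalence, and all stabilisers in $\hat Y$ are $p$-groups. By lemma \ref{characters} it induces an isomorphism with coefficients $\Z/p^\infty$. By the same lemma, so does $\hat\Phi$.

Every element of finite order is a product $gu$, where $g$ is $p$-regular and $u\in Z(g)$ has $p$-power order. We have $\ev_{gu}=\ev_g\otimes\ev_u$, and $m_{gu}$ factors through $\hat Y(g)$: through $V$ if $u\neq1$, and through $Y\times E\Gamma$ if $u=1$. Hence $\hat\Phi$ is rationally surjective. The four lemma, applied to the coefficient sequence $\Z_{(p)}\to\Q\to\Z/p^\infty$, shows that $\hat\Phi$ is surjective. The result follows by faithful flatness.
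\end{proof}

\subsection{A Vanishing Theorem}

\begin{lemma} \label{kill}
Let $\theta\colon K_n\to K_m$ be an operation that vanishes on all torsion elements. Then $\theta$ takes values in $O_m$.
\end{lemma}

\begin{proof}
Let $\chi\colon K_m(G,X)\to\QZ$ vanish on $O_m(G,X)$. It suffices to show that $\chi\theta=0$.

Put $X_0=X\sqcup\uE G$ and $\chi_0=\chi\oplus0$. Given $X_i$ and $\chi_i$, consider the homotopy classes of $G$-maps $f\colon G/H\times S^k\to X_i$, with $H$ finite and $k\geq0$, such that $\chi_if_\ast=0$. There are countably many. Form $X_{i+1}$ by attaching a cell $G/H\times D^{k+1}$ for each one. The kernel of $K_m(G,X_i)\to K_m(G,X_{i+1})$ is killed by $\chi_i$. As $\QZ$ is divisible, $\chi_i$ extends to a homomorphism $\chi_{i+1}$ on $K_m(G,X_{i+1})$.

Let $X'$ and $\chi'$ be the limits. We have added no $0$-cells, so $\chi'$ vanishes on $O_m(G,X')$. For finite $H$ the space $(X')^H$ is non-empty, and it is connected by the case $k=0$ of the construction. For $k\geq1$ the homomorphism
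$$\pi_k((X')^H)\to\Hom(\tilde K_m(H,S^k),\QZ),\qquad f\mapsto\chi'f_\ast$$
is injective by construction. Thus all homotopy groups of $(X')^H$ are abelian torsion groups, and $(X')^H$ is rationally acyclic.

By lemma \ref{characters}, the inclusion $s\colon\uE G\to X'$ is a rational isomorphism on $K$-homology. It has a left homotopy inverse $r$. For $z\in K_n(G,X')$ the difference $z-s_\ast r_\ast z$ is therefore torsion, and
$$\chi'\theta z=\chi's_\ast\theta r_\ast z=0$$
because $\chi's_\ast=0$. Restricting to $X$ gives $\chi\theta=0$.
\end{proof}

\begin{theorem} \label{vanish}
An operation $\theta\colon K_n\to K_m$ that vanishes on $(C_N,S^k)$ for all $N\geq1$ and $k\geq0$ is zero.
\end{theorem}

\begin{proof}
For trivial actions we have $K_\ast(C_N,Y)=R(C_N)^\vee\otimes K_\ast(Y)$. The matrix entries of $\theta$ vanish by lemma \ref{trivial}. By the induction axiom, $\theta$ then vanishes on the source of every morphism $m_g$.

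The first isomorphism of lemma \ref{characters} now shows that the values of $\theta$ are torsion. An element of $p$-power order is the Bockstein of a class with coefficients $\Z/p^\infty$. By the second isomorphism, after tensoring with $\cal O$ it lies in the sum of the images of the maps $m_{g\ast}$. Hence $\theta$ kills torsion.

By lemma \ref{kill}, the values of $\theta$ are torsion elements of $O_m$. If $m=1$ we are done. If $m=0$, then $\theta$ vanishes on every action with torsion-free $O_0$. The proof of lemma \ref{tame} shows that such actions generate $K_n(G,X)\otimes\Z_{(p)}$, since $\hat\Phi$ is surjective in both degrees. So $\theta\otimes\Z_{(p)}=0$ for all $p$.
\end{proof}

\subsection{Symbols}

Regard $C_N$ as the group of $N$th roots of unity, and let $\rho$ be its standard character. On a cocompact action with torsion-free $K$-theory, an operation $\theta$ has a transpose $\theta^t$ by (\ref{uct}). We have $\varprojlim_rK^0_{C_N}(\C P^r)=R(C_N)[[x-1]]$, where $x$ is the Hopf bundle.

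\begin{proposition} \label{symbol}
For each operation $\theta\colon K_0\to K_0$ there is a unique $f\in\Hab$ such that $\theta^t(\rho x)=f(\rho x)$ in $R(C_N)[[x-1]]$ for all $N$.
\end{proposition}

\begin{proof}
Let $s_\zeta(x)$ be the value of $\theta^t(\rho x)$ at $\zeta\in C_N$. By naturality it does not depend on $N$. Galois automorphisms carry $s_\zeta$ to the series of the conjugate root. We need an element $f$ with Taylor expansions $f(\zeta x)=s_\zeta(x)$.

Let $P$ be the projective space of the sum of $r$ copies of the regular representation of $C_N$, with Hopf bundle $q$. By the projective bundle theorem, evaluation of characters at a generator $\omega\in C_N$ gives a homomorphism
$$K^0_{C_N}(P)\to\Z[\omega][q]/(q^N-1)^r .$$
Let $f_{N,r}$ be the image of $\theta^t(q)$. The fixed set of $P$ consists of $N$ copies of $\C P^{r-1}$, on which $q$ restricts to the bundles $\rho^kx$. The bundle $\rho^kx$ is the pullback of $\rho x$ under the $k$th power map of $C_N$, so the value of $\theta^t(\rho^kx)$ at $\omega$ is $s_{\omega^k}(x)$. Hence
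$$f_{N,r}(\zeta x)\equiv s_\zeta(x)\pmod{(x-1)^r}\qquad\textrm{for all }\zeta\in C_N.$$
By the Chinese remainder theorem these congruences determine $f_{N,r}$. It is therefore Galois invariant, so has integer coefficients, and the elements $f_{N,r}$ are compatible as $N$ and $r$ vary. They define $f$, which is unique for the same reason.
\end{proof}

We call $f$ the {\em symbol} of $\theta$. The symbol of an operation $\theta\colon K_1\to K_1$ is defined to be that of $\sigma\theta\colon K_0\to K_0$. In either degree the identity has symbol $q$.

\begin{lemma} \label{spheres}
Let $\theta\colon K_n\to K_n$ have symbol $f$. On $\tilde K^n_{C_N}(S^{2j+n})\cong R(C_N)$, where $j\geq0$, we have
$$\theta^t(\rho^l)=(D^jf)(\rho^l).$$
The operation $\theta$ is determined by $f$. If $n=0$ then $\sigma\theta$ has symbol $Df$. If $n=1$ then $f\in\Hab'$, and $f(x)/x$ has a primitive in $\Z[[x-1]]$.
\end{lemma}

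\begin{proof}
Let $n=0$. Naturality under self-maps of $\C P^j$ gives $\theta^t(\rho x^a)=f(\rho x^a)$ for $a\geq0$. With $x=e^y$ we find
$$\theta^t(\rho(x-1)^j)=\sum_a(-1)^{j-a}\binom ja f(\rho e^{ay})\equiv(D^jf)(\rho)\,y^j\pmod{y^{j+1}}.$$
The class $(x-1)^j$ is the pullback of a generator under $\C P^j\to S^{2j}$. This proves the formula for $l=1$, and the power maps of $C_N$ give it for all $l$. The case $n=1$ follows by suspension.

Theorem \ref{vanish} now shows that $f$ determines $\theta$. If $n=0$, the action of $\sigma\theta$ on $S^{2j+1}$ is that of $\theta$ on $S^{2j+2}$. So the symbol of $\sigma\theta$ has the same Taylor expansions as $Df$.

If $n=1$, apply the second part of lemma \ref{trivial} to the matrix entries of $\theta$ on trivial $C_N$-spaces. We obtain
$$\sum_{j\geq1}(D^{j-1}f)(\rho)(\log x)^j/j!\in R(C_N)[[x-1]].$$
The value $P_\zeta$ of this series at $\zeta$ satisfies $xP_\zeta'(x)=f(\zeta x)$. Lemma \ref{primitive} completes the proof.
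\end{proof}

\subsection{Adams Operations}

It remains to realise the symbols. Adams operations are unstable, so their transposes on $K$-homology have to be constructed.

\begin{lemma} \label{adams}
For each $k\geq1$ there is an operation $\psi_k\colon K_0\to K_0$ whose transpose on $K^0_G(X)/\mathrm{torsion}$, for cocompact $X$, is the Adams operation $\psi^k$. Its symbol is $q^k$.
\end{lemma}

\begin{proof}
It suffices to work with cocompact $X$. Let $M_N=S^1\cup_Ne^2$. Then $K^0_G(X;\QZ)$ is the direct limit of the ideals
$$J_N=K^0_G(X\times M_N,X\times\pt)$$
along the maps $M_{NN'}\to M_N$ of degree one on $S^1$ and degree $N'$ on $e^2$. The reduced diagonal $M_N\to M_N\wedge M_N$ is classified by an element of $H^2(M_N;\Z/N)$, so it becomes null-homotopic on $M_{N^2}$. Products in $J_N$ thus vanish in the limit. It follows that the exterior power $(-1)^{k-1}\lambda^k$ defines a natural additive endomorphism of $K^0_G(X;\QZ)$.

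Let $b\in\tilde K^0(S^2)$ be the Bott class, and let $a\in K^0_G(X)$. Products vanish in $K^0_G(X\times S^2,X\times\pt)$, so Newton's formula gives
$$k(-1)^{k-1}\lambda^k(ab)=\psi^k(ab)=k\,\psi^k(a)b.$$
Thus $(-1)^{k-1}\lambda^k(ab)$ and $\psi^k(a)b$ differ by torsion. Pulling back along $M_N\to S^2$, we see that our endomorphism acts as $\psi^k\otimes1$ on the subgroup $K^0_G(X)\otimes\QZ$.

By (\ref{uct}), its dual is a natural endomorphism of $K_0(G,X)\otimes\hat\Z$. Modulo torsion this is the transpose of $\psi^k$, so it preserves the lattice $K_0(G,X)/\mathrm{torsion}$. It therefore preserves $K_0(G,X)$, and we define $\psi_k$ to be its restriction. Finally, $\psi^k(\rho x)=(\rho x)^k$.
\end{proof}

For $f=\sum a_kq^k\in q\Z[q]$ we put $\psi[f]=\sum a_k\psi_k$.

\begin{lemma} \label{continuity}
Let $f_i\in q\Z[q]$, and let $(G,X)$ be cocompact. If $f_i\to0$ in $\Hab$ then $\psi[f_i]$ vanishes on $K_0(G,X)$ for large $i$. If $Df_i\to0$ then $\sigma\psi[f_i]$ vanishes on $K_1(G,X)$ for large $i$.
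\end{lemma}

\begin{proof}
Write $\theta_i$ for the operations in question. Let $Y$ be a finite complex with trivial $C_N$-action. The transpose of $\psi[f]$ acts on $R(C_N)\otimes H^{2j}(Y;\Q)$ by $\rho^l\otimes y\mapsto(D^jf)(\rho^l)\otimes y$. For $\sigma\psi[f]$ only the terms with $j\geq1$ occur. Hence $\theta_i$ is rationally zero on $(C_N,Y)$ for large $i$. By lemma \ref{characters} and finite generation, the same holds on any given cocompact action.

So on each cocompact action, $\theta_i$ eventually lies in the finite set of homomorphisms from $K_n$ to its torsion subgroup. Suppose that $\theta_i\neq0$ on $(G,X)$ for infinitely many $i$, and choose a non-principal ultrafilter containing this set of indices. The limit of the $\theta_i$ along the ultrafilter is natural on cocompact actions, so it extends to an operation. This operation is non-zero on $(G,X)$. But its values are torsion, so it vanishes on every $(C_N,S^k)$. This contradicts theorem \ref{vanish}.
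\end{proof}

\begin{theorem} \label{operations}
The symbol identifies the group of operations $K_0\to K_0$ with $\Hab$, and the group of operations $K_1\to K_1$ with $\Hab'$. All operations $K_0\to K_1$ and $K_1\to K_0$ are zero.
\end{theorem}

\begin{proof}
By lemma \ref{spheres} the symbol maps are injective and take values in the stated groups. Given $f\in\Hab$, choose $f_i\in q\Z[q]$ converging to $f$. Lemma \ref{continuity}, applied to $f_{i+1}-f_i$, shows that $\psi[f_i]$ is eventually constant on each cocompact action. The limit is an operation with symbol $f$. Given $g\in\Hab'$, choose $f_i$ with $Df_i\to g$ and use $\sigma\psi[f_i]$ in the same way.

An operation preserves the splitting of $K_\ast(C_N,S^k)$ given by a basepoint, and each summand is concentrated in one parity. The last claim thus follows from theorem \ref{vanish}.
\end{proof}

\section{Assembly}

We can now prove the results stated in the introduction.

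\subsection{The Universal Property}

Fix a natural map $\alpha\colon h_n[G]\to K_m(C^\ast G)$. For $\Gamma\in\cal C$, theorem \ref{HK} allows us to define
$$\theta_\Gamma=\mu_\Gamma^{-1}\alpha_\Gamma\colon h_n[\Gamma]\to K_m[\Gamma].$$

\begin{lemma} \label{allhoms}
Let $\Gamma\in\cal C$, and let $\phi\colon\Gamma\to G$ be any homomorphism. Then $\alpha_G\phi_\ast=\mu_G\phi_\ast\theta_\Gamma$.
\end{lemma}

\begin{proof}
For a group $\Lambda$ with the Haagerup property, theorem \ref{HK} and the trivial representation of $\Lambda$ give a map
$$\epsilon_\Lambda\colon K_m(C^\ast(\Lambda\times G))\cong K_m(C^\ast_{\max}\Lambda\otimes_{\max}C^\ast G)\to K_m(C^\ast G).$$
These maps are compatible with inclusions of groups $\Lambda$. Let $\pi\colon\Lambda\times G\to G$ be the projection. Naturality of maximal assembly gives $\epsilon_\Lambda\mu_{\Lambda\times G}=\mu_G\pi_\ast$.

Consider the differences
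$$d_\Lambda=\epsilon_\Lambda\alpha_{\Lambda\times G}-\alpha_G\pi_\ast\colon h_n[\Lambda\times G]\to K_m(C^\ast G).$$
They too are compatible with inclusions. If $\Lambda$ is finite then $\pi$ has finite kernel, so $d_\Lambda=0$. Applying the definition of a cone to the theory $h_\ast(-\times G,-\times\uE G)$, we see that $d_\Lambda=0$ when $\Lambda$ is a cone. Hence $d_\Gamma=0$.

The graph $\gamma\colon\Gamma\to\Gamma\times G$ of $\phi$ is injective, so
$$\alpha_G\phi_\ast=\epsilon_\Gamma\alpha_{\Gamma\times G}\gamma_\ast=\epsilon_\Gamma\gamma_\ast\mu_\Gamma\theta_\Gamma=\epsilon_\Gamma\mu_{\Gamma\times G}\gamma_\ast\theta_\Gamma=\mu_G\phi_\ast\theta_\Gamma .$$
\end{proof}

\noindent
{\bf Proof of theorem \ref{A}: }
By lemma \ref{allhoms}, the maps $\theta_\Gamma$ commute with all homomorphisms between groups in $\cal C$. For a good action define $\theta_T=\bigoplus\theta_{\Gamma_i}$, using (\ref{sum}). Any morphism $(\Gamma,\uE\Gamma)\to(G,T)$ lifts, after a conjugation, to one of the actions $(\Gamma_i,\tilde T_i)$. So $\theta$ commutes with all morphisms between good actions.

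For a general action choose a resolution $t\colon T\to X$, and put $\theta_X=t_\ast\theta_Tt_\ast^{-1}$. Let $u\colon S\to X$ be a $G$-map with $S$ good. Let $M$ be the mapping cylinder of $u\sqcup t$, and apply proposition \ref{resolve} to the pair $(M,S\sqcup T)$. We obtain good spaces and maps
$$S\leftarrow S'\rightarrow M'\leftarrow T'\rightarrow T$$
over $X$, all of which, except perhaps $S'\to M'$, are homology equivalences. Since $\theta$ commutes with these four maps, $\theta_Xu_\ast=u_\ast\theta_S$. Thus $\theta_X$ is independent of the resolution, and is natural for $G$-maps.

To prove naturality for all morphisms, it suffices to treat a morphism $(\phi,u)\colon(G',S)\to(G,X)$ with good source. Let $\gamma$ be the graph of $\phi$, and factor the morphism as
$$(G',S)\to(G'\times G,(G'\times G)\times_\gamma S)\to(G'\times G,S\times X)\to(G,X).$$
The first arrow is a morphism of good actions, and the second is an equivariant map for a fixed group. The third is covered by the morphism of good actions $(G'\times G,S\times T)\to(G,T)$, and $S\times T\to S\times X$ is a resolution. So $\theta$ commutes with all three, and is an operation.

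By proposition \ref{resolve} and (\ref{sum}), every group $h_n(G,X)$ is generated by images of groups $h_n[\Gamma]$ with $\Gamma\in\cal C$. Lemma \ref{allhoms} therefore gives $\alpha=\mu\theta$. Uniqueness follows for the same reason, as $\theta_\Gamma$ is forced.

Finally, $\mu$ is bijective for $H\times\Z^k$, and $h_n[H\times\Z^k]=h_n(H,{\mathbb T}^k)$. The last claim follows from lemma \ref{cells}.
\noproof

\medskip

Here is the resulting form of theorem \ref{old}.

\begin{corollary} \label{spaces}
Let $h$ be an additive homology theory, and let $\alpha\colon h_n(X)\to K_m(C^\ast_{\max}\pi(X))$ be a homomorphism natural in the $CW$-complex $X$. There is a unique natural homomorphism $\theta\colon h_n(X)\to K_m(X)$ whose composite with the analytic assembly map is $\alpha$. It is an isomorphism if and only if $\alpha$ is bijective for all tori.
\end{corollary}

\begin{proof}
Apply theorem \ref{A} to the theory $h_\ast(X\times_GEG)$, for which $h_n[G]=h_n(BG)$, and restrict the resulting operation to the trivial group. For connected $X$ with fundamental group $G$, the map $\alpha$ factors through $h_n(BG)$, and the analytic assembly map is the composite
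$$K_m(X)\cong K_m(G,\tilde X)\to K_m[G]\stackrel{\mu}{\to}K_m(C^\ast_{\max}G);$$
see \cite{La}. This gives the factorisation. Any natural $\theta$ extends to an operation by composition with $K_m(X\times_GEG)\to K_m(G,X)$, which proves uniqueness. The last claim follows from lemma \ref{cells}.
\end{proof}

\begin{example}
Bijectivity at a point is not enough, even in all degrees. Let $h_n=\bigoplus_jH_{n+2j}(-;\Z)$. Let $\alpha$ be zero in odd degrees, and in even degrees let it be the projection to $H_0(X)\subseteq K_0(X)$ followed by assembly. Then $\alpha$ is natural and is bijective at a point, but it is not bijective for a circle.
\end{example}

\subsection{Coefficients}

For a separable $G$-$C^\ast$-algebra $B$, let $K_n[G;B]$ be the source of the assembly map with coefficients, and let $B\rtimes G$ be the crossed product of our chosen type. The functoriality recalled in subsection \ref{sK} holds equally with coefficients, which are pulled back along group homomorphisms.

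\begin{theorem} \label{coeff}
Let $\alpha\colon K_n[G;B]\to K_n(B\rtimes G)$ be a family of homomorphisms that is natural for equivariant $\ast$-homomorphisms and for group homomorphisms with finite kernel. Then $\alpha=\lambda\mu$ for an integer $\lambda$.
\end{theorem}

\begin{proof}
Every element of $KK^G$ is a composite of classes of equivariant $\ast$-homomorphisms and inverses of such classes \cite{Me}. So $\alpha$ is natural on the category $KK^G$. For the trivial group, the Yoneda lemma shows that $\alpha$ is multiplication by an integer $\lambda$. Put $\beta=\alpha-\lambda\mu$.

The proof of lemma \ref{allhoms} applies with $B\rtimes G$ in place of $C^\ast G$, and with the theory $K_\ast(-\times G,-\times\uE G;B)$. For $\Gamma\in\cal C$ and any $\phi\colon\Gamma\to G$ it gives
\begin{equation} \label{push}
\beta_{G,B}\,\phi_\ast=\phi_\ast\,\beta_{\Gamma,B},
\end{equation}
where on the right we use theorem \ref{HK} to pass to the maximal crossed product by $\Gamma$. By proposition \ref{resolve}, it suffices to show that $\beta_{\Gamma,B}=0$ for $\Gamma\in\cal C$.

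Let $Z\subseteq\uE\Gamma$ be cocompact, let $P=C_0(Z\times{\mathbb R}^n)$, and let $u\in K_n[\Gamma;P]$ be the class of the identity of $P$. Every element of $K_n[\Gamma;B]$ is the image of such a class under an element of $KK^\Gamma(P,B)$, so it suffices to show that $\beta(u)=0$. Give $Q=P\rtimes_{\max}\Gamma$ the trivial action, and let $\phi\colon\Gamma\to1$. Descent followed by $\phi_\ast$ is an isomorphism $KK^\Gamma(P,Q)\cong KK(Q,Q)$; see \cite[20.2.7]{Bla}. Let $\eta$ correspond to the identity. By (\ref{push}),
$$\beta(u)=\phi_\ast\eta_\ast\beta(u)=\phi_\ast\beta(\eta_\ast u)=\beta_{1,Q}(\phi_\ast\eta_\ast u)=0.$$
\end{proof}

\subsection{Uniqueness of the Analytic Assembly Map}

\noindent
{\bf Proof of theorem \ref{B}: }
If $\theta$ is an operation then $\mu\theta$ is a natural map. By theorem \ref{A} this is a bijection from operations to natural maps. Now apply theorem \ref{operations}.
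\noproof

\medskip

\noindent
{\bf Proof of corollary \ref{C}: }
Write $\alpha=\mu\theta$, and let $f$ be the symbol of $\theta$. The map $\mu$ is bijective for abelian groups. By lemma \ref{spheres}, the transpose of $\theta$ on $K_n[C_N\times\Z^n]\cong R(C_N)^\vee$ is the map $\rho^l\mapsto f(\rho^l)$. Observe also that the ideal $(N,q^N-1)$ of $\Hab$ is stable under $D$.

If $\alpha=\mu$ for $C_N\times\Z^n$, then $f-q$ lies in this ideal, so $N$ divides every integer $(D^j(f-q))(1)$. If this happens for infinitely many $N$, these integers vanish. If instead $\alpha=\mu$ for all the groups $\Z^k$, they vanish by lemmas \ref{cells} and \ref{spheres}. In both cases $f=q$ by theorem \ref{habiro}, and so $\alpha=\mu$.

For the second claim put $\lambda_j=(D^jf)(1)$. Let $p$ be a prime, and write $f\equiv\sum_{k=0}^{p-1}a_kq^k$ modulo $q^p-1$. With the convention $0^0=1$ we have
$$\lambda_j\equiv\sum_ka_kk^j\pmod p.$$
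The functional $\rho^l\mapsto l^j$ is then a non-zero eigenvector of $\theta$ on $R(C_p)^\vee/p$, with eigenvalue $\lambda_j$. Since $\theta$ is surjective there, $p$ does not divide $\lambda_j$. This holds for all $p$, so $\lambda_j=\pm1$.

The congruence for $p=3$ now gives $\lambda_{j+2}=\lambda_j$ for $j\geq1$. There are therefore signs $\varepsilon$ and $\eta$ such that $\lambda_j=\varepsilon\eta^j$ for $j\geq1$, while $\lambda_0=\pm\varepsilon$. By theorem \ref{habiro}, $f$ is one of the eight elements
$$\pm q^{\pm1},\qquad\pm(q^{\pm1}-2).$$
All of them occur when $n=0$. When $n=1$, the elements $\pm q^{\pm1}$ lie in $\Hab'$, and the other four are excluded by lemma \ref{spheres}, since $2\log x\notin\Z[[x-1]]$. In each case the formula of lemma \ref{spheres} shows that $\theta^2=1$ on every $(C_N,S^k)$. Hence $\theta^2=1$ by theorem \ref{vanish}. In particular, each of these operations does give a map satisfying the hypothesis.
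\noproof

\medskip

The first part of corollary \ref{C} is sharp. The natural map with symbol $q+D((q^N-1)^2)$ differs from $\mu$, but agrees with it for $C_d\times\Z^n$ whenever $d$ divides $N$. So no finite list of these groups suffices, while every infinite list determines the assembly map for all countable discrete groups.

\end{document}
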